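\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\statement}[2]{\medskip\noindent\textbf{#1. }\emph{#2}\medskip}

\title{Caustics of billiards in normed spaces:\\ the theorems of Poritsky and Berger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
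\maketitle

\section*{Introduction}

A billiard models a point which travels along straight lines in a domain and bounces off its boundary. Each bounce obeys Fermat's principle: the length of the broken path is stationary with respect to the point of impact. This principle makes sense when lengths are measured by an arbitrary norm. The resulting \textit{Minkowski billiards} were studied by Gutkin and Tabachnikov \cite{GT}. They describe rays of light in a homogeneous anisotropic medium, and they appear in symplectic geometry as characteristic flows on products of convex bodies \cite{AO}.

A \textit{caustic} of a mirror is a hypersurface whose tangent lines are still tangent to it after reflection. Two classical theorems characterize Euclidean conics and quadrics by their caustics: that of Poritsky in the plane, and that of Berger in higher dimension. This paper determines what becomes of them for an arbitrary norm.

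\subsection*{Poritsky's theorem}

Wrap a closed string around a convex plane curve $\gamma$ and pull it tight with a pencil. The pencil draws a mirror having $\gamma$ as a caustic, and at each moment the string leaves $\gamma$ at two points. The curve has the \textit{Poritsky property} if, in a suitable parameter on $\gamma$, the difference between these two points depends only on the length of the string. The definition extends to arcs (Definition \ref{def:poritsky}). Poritsky \cite{Por} showed that in the Euclidean plane only conics have this property. He deduced the following statement, for which see also Amiran \cite{Ami}.

\statement{Poritsky's theorem}{If an annulus of the Euclidean plane is foliated by ovals, each of which is a caustic of all those surrounding it, then the ovals are confocal ellipses.}

This is the historical form of the Birkhoff--Poritsky conjecture on integrable billiards. Glutsyuk \cite{GluP} extended the characterization of conics to the sphere and the hyperbolic plane, and Arnold and Tabachnikov \cite{AT} related it to the Joachimsthal integral. Nested caustics on Riemannian surfaces were studied in \cite{GIT}. Another result of Glutsyuk \cite{Glu4} says that two nested Euclidean billiards commute only if they are confocal ellipses. For the Euclidean plane, a recent preprint \cite{OAI} only requires the leaves to be caustics of the outer oval.

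All these results concern metrics which are quadratic in the velocity. The string construction itself works for every norm \cite{GT}; see \cite{AFOR} for further properties of caustics in normed planes. The classification problem then has two unknown curves, the mirror and the unit circle.

\subsection*{Berger's theorem}

In higher dimension, one small piece of caustic is already enough \cite{Ber}.

\statement{Berger's theorem}{In the Euclidean space $\RR^d$, $d\geq 3$, let $S,U,V$ be pieces of hypersurfaces whose second fundamental forms are non-degenerate. If transverse reflection in $S$ takes an open set of tangent lines of $U$ to tangent lines of $V$, then $S$ lies in a quadric and $U,V$ lie in a quadric confocal to it.}

Gruber \cite{Gru} proved a version for closed convex caustics with no regularity assumption. Berger's theorem was extended to spaces of constant curvature by Glutsyuk \cite{GluC} and to pseudo-Euclidean spaces by Fierobe \cite{Fie}. In these geometries the reflection acts on directions by a projective involution. For Minkowski billiards this happens only in the Euclidean case \cite{GM}. To our knowledge, both of the following questions were open.

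\statement{Problem}{Which curves have the Poritsky property, and for which norms? Does Berger's theorem hold in normed spaces?}

\subsection*{Results obtained in this paper}

We answer both questions. Throughout, curves are $\mathcal C^\infty$-smooth with nowhere vanishing curvature, and an \textit{oval} is a simple closed such curve. Norms are smooth and strongly convex, but need not be symmetric. The \textit{figuratrix} of a norm $N$ is the unit sphere of the dual norm. \textbf{Section \ref{sec:norms}} gives the definitions and reduces the Poritsky property to a functional equation. Each of the next three sections proves one theorem.

\subsubsection*{Details of Section \ref{sec:classification}}

To an oriented arc $\gamma$ we associate the arc $p=dN(\gamma')$ of the figuratrix.

\begin{maintheorem}\label{thm:A}
A connected arc $\gamma$ in a normed plane has the Poritsky property if and only if one of the following holds:

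\textbf{1)} $\gamma$ and $p$ are both arcs of conics;

\textbf{2)} there are a linear map $A$ of the plane and a parameter $s$ on $\gamma$ such that
$$\gamma'(s)=e^{sA}\gamma'(0),\qquad p'(s)=p'(0)\circ e^{-sA}.$$
\end{maintheorem}

In case 2), $\gamma$ and $p$ are orbits of one-parameter affine groups whose linear parts are dual to each other. This case contains curves which are not conics. For instance, short arcs of $y=e^x$, of $y=x^3$ (with $x>0$) and of logarithmic spirals have the Poritsky property for suitable symmetric norms (Example \ref{ex:orbits}).

As in \cite{Por,GluP}, the proof begins with an identity between the two tangent segments drawn from a point. The new step is to read this identity in projective differential geometry. It forces $\gamma$ and $p$ either to be conics or to be \textit{projectively dual} to each other.

\subsubsection*{Details of Section \ref{sec:closed}}

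The new curves cannot close up, and this gives a rigidity theorem for ovals.

\begin{maintheorem}\label{thm:B}
Let $\gamma$ be an oval in a plane with norm $N$, and let $\Gamma_1,\Gamma_2,\ldots$ be ovals strictly surrounding $\gamma$ and converging to it. Suppose that each $\Gamma_j$ satisfies one of the following conditions:

\textbf{1)} the billiard maps of $\gamma$ and $\Gamma_j$ commute;

\textbf{2)} $\gamma$ is a caustic of $\Gamma_j$, and it is a limit of convex caustics common to $\gamma$ and $\Gamma_j$.

\noindent Then $N$ is the sum of a Euclidean norm $E$ and a linear form, and $\gamma,\Gamma_1,\Gamma_2,\ldots$ are ellipses, confocal for $E$. If $\gamma$ and $N$ are analytic, it is enough that the $\Gamma_j$ be pairwise distinct, instead of converging to $\gamma$.
\end{maintheorem}

The linear form has no effect on the reflection law, and it vanishes if $N$ is symmetric. Applying condition 2) to each leaf of a foliation, we obtain Poritsky's theorem for all norms.

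\statement{Corollary}{If an open annulus of a normed plane is foliated by ovals, each of which is a caustic of all those surrounding it, then the reflection law is Euclidean and the ovals are confocal ellipses.}

\subsubsection*{Details of Section \ref{sec:berger}}

The second family of Theorem \ref{thm:A} has analogues in every dimension. They show that Berger's theorem is false in normed spaces.

\begin{maintheorem}\label{thm:C}
Let $d\geq 3$. There are a symmetric norm on $\RR^d$, a foliation of an open set by analytic hypersurfaces $S_c$ with definite second fundamental forms, and an oriented line $\ell_0$ tangent to $S_0$, with the following properties:

\textbf{1)} no open piece of any $S_c$ lies in a quadric;

\textbf{2)} every line $\ell$ close to $\ell_0$ is tangent to exactly one leaf, and if $\ell$ crosses $S_c$ transversally with $c$ close to $0$, its reflection in $S_c$ is tangent to the same leaf as $\ell$;

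\textbf{3)} on these lines, the billiard maps of the leaves $S_c$ commute and have $d-1$ common independent first integrals.

\noindent The norm can be chosen arbitrarily $\mathcal C^2$-close to a Euclidean norm.
\end{maintheorem}

\subsection*{Perspectives}

Three related questions are not settled here. Theorem \ref{thm:B} uses infinitely many mirrors, and we do not prove that one commuting pair is enough. The corollary keeps Poritsky's assumption that the leaves are caustics of one another. Finally, the caustics of Theorem \ref{thm:C} are pieces of hypersurfaces, as in Berger's theorem; they do not decide whether Gruber's theorem on closed caustics holds in normed spaces.

\section{Billiards in normed spaces}\label{sec:norms}

In this section we recall the reflection law of \cite{GT}. We then choose a parameter adapted to a plane curve and to the norm, and express the string construction in it.

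\subsection{Norms and reflection law}

\begin{definition}
A \textit{norm} on $\RR^d$ is a positively homogeneous function $N$ of degree $1$ which, away from the origin, is smooth, positive, and such that $\Hess(N^2)$ is positive definite.
\end{definition}

The covector $dN(v)$ depends only on the oriented direction of $v$, and its value on $v$ is $N(v)$. The form $\Hess_vN$ is positive semi-definite with kernel $\RR v$. The map $v\mapsto dN(v)$ identifies the oriented directions with the figuratrix, which is a closed strictly convex hypersurface with support function $N$.

\begin{definition}\label{def:reflection}
Let $v$ be transverse to a hypersurface $S$ at $x$. The \textit{reflected direction} is the unique oriented direction $v_1$, different from that of $v$, such that $dN(v)-dN(v_1)$ vanishes on $T_xS$.
\end{definition}

Existence and uniqueness hold because a line transverse to the figuratrix meets it in exactly two points. Adding a linear form to $N$ does not change this law.

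If $S$ is convex, its \textit{billiard map} $\sigma_S$ reflects an oriented line at the point where it leaves the convex side of $S$. If $S$ is an oval, we let $\sigma_S$ fix the lines which do not cross it, and obtain a homeomorphism of the cylinder of oriented lines. Ovals are oriented counterclockwise. A closed convex curve strictly inside the oval $S$ is a \textit{convex caustic} if $\sigma_S$ preserves the set of its counterclockwise oriented support lines.

The following lemma lets us prescribe a norm near one direction.

\begin{lemma}\label{lem:extension}
Let $N_0$ be smooth, positive and homogeneous of degree $1$ near a ray $\RR_{>0}v_0$. Suppose that $E^2=\frac12\Hess_{v_0}(N_0^2)$ is a positive definite quadratic form. Then there are symmetric norms, arbitrarily $\mathcal C^2$-close to $E$ on the unit sphere, which coincide with $N_0$ near this ray.
\end{lemma}

\begin{proof}
By Euler's identity, $N_0^2$ and $E^2$ have the same $2$-jet at $v_0$. So $g=N_0-E$ vanishes to order $3$ along the ray. Let $\chi$ be homogeneous of degree $0$, equal to $1$ near the ray and supported in a cone of angle $\delta$ around it, with derivatives of order $k$ bounded by $O(\delta^{-k})$ on the unit sphere. The $\mathcal C^2$-norm of $\chi g$ on the sphere is $O(\delta)$. For small $\delta$, take $N(v)=E(v)+(\chi g)(v)+(\chi g)(-v)$.
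\end{proof}

\subsection{The Lazutkin parameter}

Let $\gamma$ be an oriented arc in a normed plane. Fix an area form $[\cdot,\cdot]$ such that $[\gamma',\gamma'']>0$, and write
$$p(s)=dN(\gamma'(s))=[P(s),\,\cdot\,].$$
The curve $P$ is a linear image of $p$. Differentiating gives $[P',\cdot\,]=\Hess_{\gamma'}N(\gamma'',\cdot)$. Hence $[P',\gamma']=0$ and $[P',\gamma'']>0$, so that $P'$ is a positive multiple of $\gamma'$. Under a change of parameter, $[P',\gamma'']$ is multiplied by the cube of the derivative of that change.

\begin{definition}
A \textit{Lazutkin parameter} on $\gamma$ is a parameter $s$ for which $[P',\gamma'']=1$.
\end{definition}

It exists and is unique up to translation. For the Euclidean norm it is the parameter of \cite{Laz}, up to a constant factor. In Sections \ref{sec:norms} to \ref{sec:closed} we use it unless stated otherwise. Define $\mu$ by $P'=e^{-2\mu}\gamma'$ and put $\psi=e^{-\mu}\gamma'$. Then
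\begin{equation}\label{eq:normal}
\gamma'=e^{\mu}\psi,\qquad P'=e^{-\mu}\psi,\qquad [\psi,\psi']=1,\qquad \psi''=U\psi
\end{equation}
for a smooth function $U$, the last relation being the derivative of the previous one. Exchanging $\gamma$ and $P$ amounts to changing the sign of $\mu$.

\subsection{The string construction}

Let $a<b$ be such that the tangent of $\gamma$ turns by less than a half-turn on $[a,b]$. The tangent lines at $\gamma(a)$ and $\gamma(b)$ meet at a point $x=x(a,b)$. The extra length of string needed to reach $x$ is
$$\Lambda(a,b)=N(x-\gamma(a))+N(\gamma(b)-x)-\int_a^bN(\gamma'(s))\,ds.$$

\begin{definition}[compare \cite{GluP}]\label{def:poritsky}
The arc $\gamma$ has the \textit{Poritsky property} if, near each of its points, there is a continuous strictly increasing function $t$ such that $\Lambda(a,b)$ depends only on $t(b)-t(a)$.
\end{definition}

Put
\begin{equation}\label{eq:R}
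R(a,b)=[\psi(a),\gamma(b)-\gamma(a)]\cdot[\psi(a),P(b)-P(a)].
\end{equation}

\begin{lemma}\label{lem:string}
We have $d\Lambda=(p(a)-p(b))(dx)$. With $k=[\psi(a),\psi(b)]$,
$$\partial_b\Lambda=\frac{R(a,b)}{k^2},\qquad \partial_a\Lambda=-\frac{R(b,a)}{k^2}.$$
Moreover $\Lambda(a,a+h)=h^3/12+O(h^4)$, locally uniformly in $a$.
\end{lemma}

\begin{proof}
The vectors $x-\gamma(a)$ and $\gamma(b)-x$ are positive multiples of $\gamma'(a)$ and $\gamma'(b)$. Their norms are therefore obtained by applying $p(a)$ and $p(b)$, and an integration by parts gives
\begin{equation}\label{eq:Lambda}
\Lambda(a,b)=\int_a^b[P'(s),\gamma(s)-x]\,ds.
\end{equation}
The integrand vanishes at both ends. Hence $d\Lambda=-[P(b)-P(a),dx]$, which is the first claim.

Write $x=\gamma(a)+\alpha\psi(a)=\gamma(b)-\beta\psi(b)$, so that $\beta=[\psi(a),\gamma(b)-\gamma(a)]/k$. Differentiating $[\psi(b),x-\gamma(b)]=0$ in $b$ gives $\beta-k\,\partial_b\alpha=0$. Thus $\partial_bx=\beta\psi(a)/k$, and the formula for $\partial_b\Lambda$ follows. This computation only uses $k\neq0$, and the right-hand side of \eqref{eq:Lambda} is antisymmetric in $(a,b)$. This gives $\partial_a\Lambda$.

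Finally, for $b=a+h$ we have $k=h+O(h^3)$ and $R=h^4/4+O(h^5)$. So $\partial_b\Lambda=h^2/4+O(h^3)$, and we integrate.
\end{proof}

\begin{proposition}\label{prop:functional}
The arc $\gamma$ has the Poritsky property if and only if $R(a,b)=R(b,a)$ in a neighborhood of the diagonal.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:string}, $R$ is symmetric if and only if $(\partial_a+\partial_b)\Lambda=0$, that is, if and only if $\Lambda$ locally depends only on $b-a$. It remains to show that the function $t$ of Definition \ref{def:poritsky} is affine.

Consider its inverse $s(t)$. The expansion of $\Lambda$ shows that $s(t+\delta)-s(t)=\varepsilon(\delta)(1+o(1))$ as $\delta\to0$, locally uniformly in $t$, where $\varepsilon(\delta)$ does not depend on $t$. Take two adjacent intervals of equal length in the variable $t$, and cut each into $n$ pieces of length $\delta$. The increments of $s$ over both intervals are $n\varepsilon(\delta)(1+o(1))$. Letting $n\to\infty$, we see that they are equal. So the continuous function $s(t)$ preserves midpoints, and is affine.
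\end{proof}

\section{Curves with the Poritsky property}\label{sec:classification}

In this section we solve the equation $R(a,b)=R(b,a)$. We first study a two-point projective invariant of a single curve. We then show that $R$ is the product of the invariants of $\gamma$ and $P$.

\subsection{A projective invariant of plane curves}

We use Wilczynski's classical description of projective curves, see \cite{Wil} or \cite{OT}. A plane curve $z(s)$ with $[z',z'']>0$ has the lift $X=[z',z'']^{-1/3}(z,1)$ to $\RR^3$, which satisfies $\det(X,X',X'')=1$. Hence there are unique functions $Q,\Theta$ such that
\begin{equation}\label{eq:ode}
X'''+2QX'+(Q'+\Theta)X=0.
\end{equation}

\textit{The curve is an arc of a conic if and only if $\Theta\equiv0$.} Indeed, if $\Theta\equiv0$, the solutions of \eqref{eq:ode} are spanned by $u^2,uw,w^2$, where $u,w$ is a basis of solutions of $u''+\frac12Qu=0$. Conversely, the lift of a conic is locally a linear image of some $(u^2,uw,w^2)$. The normalization makes $uw'-u'w$ constant, so $u$ and $w$ solve an equation $u''+\frac12Qu=0$, and $\Theta\equiv0$.

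Define
$$K(a,b)=\det(X(a),X'(a),X(b)).$$
As a function of $b$, this is the solution of the scalar equation \eqref{eq:ode} whose value and first two derivatives at $b=a$ are $0,0,1$. We denote this solution by $K_{Q,\Theta}(a,b)$.

\begin{lemma}\label{lem:dual}
We have $K_{Q,\Theta}(b,a)=K_{Q,-\Theta}(a,b)$.
\end{lemma}

\begin{proof}
Consider the dual curve $X^*=X\times X'$. Then $(X^*)'=X\times X''$ and $(X^*)''=X'\times X''-2QX^*$. One more derivative gives
$$(X^*)'''+2Q(X^*)'+(Q'-\Theta)X^*=0.$$
The function $b\mapsto K(b,a)=X^*(b)\cdot X(a)$ solves this equation, with initial data $0,0,1$ at $b=a$.
\end{proof}

\begin{lemma}\label{lem:expansion}
For $b=a+h$ and $h\to0^+$,
$$\log\frac{K(a,b)}{K(b,a)}=-\frac1{h^2}\int_a^b(s-a)^2(b-s)^2\,\Theta(s)\,ds-\frac{Q(a)\Theta(a)}{420}\,h^5+O(h^6).$$
\end{lemma}

\begin{proof}
Write $K_0=K_{Q,0}$. Taylor's formula gives
$$K_0(a,b)=\frac{h^2}{2}\Big(1-\frac{Q(a)}6h^2+O(h^3)\Big).$$
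By variation of constants,
$$K_{Q,\pm\Theta}(a,b)=K_0(a,b)\mp\int_a^bK_0(s,b)\,\Theta(s)\,K_{Q,\pm\Theta}(a,s)\,ds.$$
The integral is $O(h^5)$. Substituting the formula into itself, we get
$$K_{Q,\pm\Theta}(a,b)=K_0(a,b)\mp J+O(h^8),\qquad J=\int_a^bK_0(a,s)K_0(s,b)\Theta(s)\,ds.$$
By Lemma \ref{lem:dual}, the logarithm equals $-2J/K_0(a,b)+O(h^6)$. Put $u=s-a$ and $w=b-s$. Since $h^2-u^2-w^2=2uw$,
$$\frac{2K_0(a,s)K_0(s,b)}{K_0(a,b)}=\frac{u^2w^2}{h^2}\Big(1+\frac{Q(a)}3uw+O(h^3)\Big).$$
The result follows from $\int_a^bu^3w^3\,ds=h^7/140$.
\end{proof}

\subsection{The invariants of the curve and of the figuratrix}

We apply this to $z=\gamma$ and $z=P$, and indicate the curve by a subscript. Put $\nu=\mu'/3$.

\begin{lemma}\label{lem:invariants}
We have $R=K_\gamma K_P$, and
\begin{equation}\label{eq:QTheta}
2Q_\gamma=3\nu'-3\nu^2-U,\qquad
\Theta_\gamma=\tfrac12\nu''+2\nu^3-2\nu U+\tfrac12U'-3\nu\nu'.
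\end{equation}
The functions $Q_P,\Theta_P$ are obtained by replacing $\nu$ with $-\nu$. In particular,
\begin{equation}\label{eq:sumdiff}
\Theta_\gamma+\Theta_P=(U-3\nu^2)',\qquad Q_\gamma-Q_P=3\nu'.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:normal}, $[\gamma',\gamma'']=e^{2\mu}$. So the lift of $\gamma$ is $X=e^{-2\mu/3}(\gamma,1)$, and
$$K_\gamma(a,b)=e^{-\mu(a)/3-2\mu(b)/3}\,[\psi(a),\gamma(b)-\gamma(a)].$$
The same formula holds for $P$, with $-\mu$ in place of $\mu$. The exponentials cancel in the product, which is therefore $R$.

Write $\partial=d/ds$. By \eqref{eq:normal}, the operator $((\partial-3\nu)^2-U)\partial$ annihilates $(\gamma,1)$. Hence $X$ is annihilated by
$$\big((\partial-\nu)^2-U\big)(\partial+2\nu)=\partial^3+(3\nu'-3\nu^2-U)\,\partial+(2\nu''-6\nu\nu'+2\nu^3-2\nu U).$$
Comparison with \eqref{eq:ode} gives \eqref{eq:QTheta}.
\end{proof}

The next proposition needs the functional equation only along a sequence of shifts. This will be used in Section \ref{sec:closed}.

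\begin{proposition}\label{prop:dichotomy}
Let $\gamma$ be connected. Suppose that for every $a$ there are arbitrarily small $h>0$ with $R(a,a+h)=R(a+h,a)$. Then either $\Theta_\gamma\equiv\Theta_P\equiv0$, or $\nu$ and $U$ are constant.
\end{proposition}

\begin{proof}
Add the expansions of Lemma \ref{lem:expansion} for $\gamma$ and for $P$. Since $R=K_\gamma K_P$, the sum vanishes for the given values of $h$. It is equal to
$$-\frac{h^3}{30}(\Theta_\gamma+\Theta_P)(a)+O(h^4),$$
so $\Theta_P\equiv-\Theta_\gamma$. The two integrals now cancel identically, and the term of order $h^5$ gives $\Theta_\gamma(Q_\gamma-Q_P)\equiv0$. By \eqref{eq:sumdiff},
$$(U-3\nu^2)'\equiv0,\qquad \Theta_\gamma\,\nu'\equiv0.$$

Suppose that $\Theta_\gamma\not\equiv0$, and consider a connected component of $\{\Theta_\gamma\neq0\}$. On it, $\nu$ is constant, and hence so is $U$. By \eqref{eq:QTheta}, $\Theta_\gamma$ is a non-zero constant there. By continuity the component is closed as well as open, so it is the whole interval of definition.
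\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Case 1) is equivalent to $\Theta_\gamma\equiv\Theta_P\equiv0$. Let us show that case 2) is equivalent to $\nu$ and $U$ being constant.

Suppose that they are constant. Define a linear map $B$ by $B\psi(0)=\psi'(0)$ and $B\psi'(0)=U\psi(0)$. It has trace zero and $\psi(s)=e^{sB}\psi(0)$. Put $A=B+3\nu\operatorname{Id}$. By \eqref{eq:normal},
$$\gamma'(s)=e^{sA}\gamma'(0),\qquad P'(s)=e^{-3\nu s}e^{sB}P'(0).$$
Since $e^{sB}$ preserves the area form, the second relation reads $p'(s)=p'(0)\circ e^{-sA}$.

Conversely, in case 2) the function $[P',\gamma'']=p'(\gamma'')$ is constant. After rescaling $s$ and $A$, we may assume that $s$ is a Lazutkin parameter. From $e^{2\mu}=[\gamma',\gamma'']$ we get $\mu'=\frac12\operatorname{tr}A$. Then $\psi(s)=e^{sB}\psi(0)$, where $B$ is the traceless part of $A$. As $B^2$ is scalar, $U$ is constant.

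If $\gamma$ has the Poritsky property, Propositions \ref{prop:functional} and \ref{prop:dichotomy} now show that 1) or 2) holds.

For the converse we use Lemma \ref{lem:dual}. In case 1), both $K_\gamma$ and $K_P$ are symmetric. In case 2), \eqref{eq:sumdiff} gives $Q_P=Q_\gamma$ and $\Theta_P=-\Theta_\gamma$. So $P$ is projectively dual to $\gamma$, and $K_P(a,b)=K_\gamma(b,a)$. In both cases $R=K_\gamma K_P$ is symmetric, and we conclude by Proposition \ref{prop:functional}.\qed

\begin{example}\label{ex:orbits}
Every curve with $\gamma'(s)=e^{sA}v$, where $v$ and $Av$ are independent, occurs locally in case 2). Choose covectors $p_0,p_1$ with $p_0(v)>0$, $p_1(v)=0$ and $p_1(Av)>0$. Define $p$ by $p(0)=p_0$ and $p'(s)=p_1\circ e^{-sA}$. For $r>0$ and small $s$, set
$$N_0(r\gamma'(s))=r\,p(s)(\gamma'(s)).$$
Since $p'(\gamma')=0$, we have $dN_0(\gamma')=p$ and $\Hess_{\gamma'}N_0(\gamma'',\gamma'')=p'(\gamma'')>0$. So Lemma \ref{lem:extension} extends the germ $N_0$ to a symmetric norm. The curves $(s,e^s)$, $(e^s,e^{3s})$ and $e^{\lambda s}(\cos s,\sin s)$ are of this form.
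\end{example}

\section{Nested caustics and commuting billiards}\label{sec:closed}

In this section $\gamma$ is an oval, with Lazutkin parameter $s\in\RR/L\ZZ$. We show that each mirror of Theorem \ref{thm:B} acts on the tangent lines of $\gamma$ by a shift of $s$. For the Euclidean norm, this kind of argument goes back to \cite{Por,Laz,Ami}.

\subsection{The billiard map near the boundary}

An oriented line has the direction of $\gamma'(s)$ for a unique $s$. For a point $x$ of this line, put
$$y=[P'(s),x-\gamma(s)].$$
This number does not depend on $x$, and $(s,y)$ are coordinates on the cylinder of oriented lines. The counterclockwise tangent lines of $\gamma$ form the circle $\{y=0\}$. The lines with small $y>0$ cross $\gamma$.

Let $x(u)$ be any mirror, and describe a line crossing it by the pair $(s,u)$. By Definition \ref{def:reflection}, reflection preserves the form $p(s)(x'(u))\,du$. Its differential is $p'(s)(x'(u))\,ds\wedge du=ds\wedge dy$. Hence \textit{all billiard maps preserve $ds\wedge dy$}.

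\begin{lemma}\label{lem:lazutkin}
As $y\to0^+$, uniformly in $s$,
$$\sigma_\gamma(s,y)=\big(s+\sqrt{8y}+O(y),\ y+O(y^2)\big).$$
\end{lemma}

\begin{proof}
The line of direction $\gamma'(s)$ through $\gamma(u)$ has second coordinate
$$y(s,u)=\int_s^ue^{\mu(t)-\mu(s)}[\psi(s),\psi(t)]\,dt.$$
Reflection at $\gamma(u)$ exchanges the two values of $s$ which give the same value to
$$\eta(s,u)=[\gamma'(u),P(s)-P(u)]=\int_u^se^{\mu(u)-\mu(t)}[\psi(u),\psi(t)]\,dt.$$
By \eqref{eq:normal}, $[\psi(s),\psi(t)]=t-s+O(|t-s|^3)$. With $h=s-u$, both $y(s,u)$ and $\eta(s,u)$ are therefore equal to
$$\frac{h^2}{2}-\frac{\mu'(u)}3h^3+O(h^4).$$
So the reflection changes $h=-\sqrt{2y}+O(y)$ into $h=\sqrt{2y}+O(y)$. It preserves $\eta$, and hence changes $y$ by $O(h^4)=O(y^2)$.
\end{proof}

\begin{proposition}\label{prop:shift}
Let $\Gamma$ be an oval strictly surrounding $\gamma$ and satisfying condition 1) or 2) of Theorem \ref{thm:B}. Then there is $h\in(0,L)$ such that $\sigma_\Gamma(s,0)=(s+h,0)$ for all $s$.
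\end{proposition}

\begin{proof}
The circle $\{y=0\}$ is invariant under $\sigma_\Gamma$. Under condition 2) this is assumed. Under condition 1), $\sigma_\Gamma$ preserves the set of fixed points of $\sigma_\gamma$. This set consists of two disjoint closed half-cylinders, one of which is $\{y\leq0\}$. Each of them is preserved, because $\sigma_\Gamma$ is the identity near the ends of the cylinder.

The lines of $\{y=0\}$ cross $\Gamma$ transversally, so $\sigma_\Gamma$ is smooth near this circle. It acts on the circle by a diffeomorphism $f$. We have $f'>0$, since both points of tangency advance when the point of impact advances along $\Gamma$. Preservation of area gives
\begin{equation}\label{eq:Gamma}
\sigma_\Gamma(s,y)=\Big(f(s)+O(y),\ \frac{y}{f'(s)}+O(y^2)\Big).
\end{equation}
We have to show that $f'\equiv1$.

\textbf{First case.} \textit{The maps commute.} By Lemma \ref{lem:lazutkin} and \eqref{eq:Gamma}, equality of the first coordinates of $\sigma_\Gamma\sigma_\gamma(s,y)$ and $\sigma_\gamma\sigma_\Gamma(s,y)$ gives
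$$f'(s)\sqrt{8y}=\sqrt{8y/f'(s)}+O(y).$$
Hence $f'(s)=1$.

\textbf{Second case.} \textit{There are common convex caustics converging to $\gamma$.} Their support lines form graphs $y=\phi_k(s)$, invariant under both maps, where the $\phi_k$ are continuous, positive and tend uniformly to $0$. For large $k$, the map $\sigma_\gamma$ acts on the $k$-th graph by a circle homeomorphism close to the identity. Let $\rho_k$ be the translation number of its lift close to the identity. After $n$ steps, every orbit has advanced by $n\rho_k$, up to an error of at most $L$.

Start at any point $(s,y)$ of this graph and take $n=\lceil y^{-3/4}\rceil$. By Lemma \ref{lem:lazutkin}, the second coordinate remains $y(1+O(y^{1/4}))$ during $n$ steps. The orbit thus advances by $n\sqrt{8y}\,(1+O(y^{1/4}))$. Since $L/n=O(y^{3/4})$,
$$\rho_k=\sqrt{8y}\,\big(1+O(y^{1/4})\big).$$
This holds at every point of the graph, so $\max\phi_k/\min\phi_k\to1$. As the graph is also invariant under \eqref{eq:Gamma}, we get $f'\equiv1$.
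\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $h_j$ be the shift given by Proposition \ref{prop:shift} for $\Gamma_j$. Then $\Gamma_j$ is traced by the point $x(a,a+h_j)$. By the reflection law, $p(a)-p(a+h_j)$ vanishes on its tangent line. Lemma \ref{lem:string} shows that $\Lambda(a,a+h_j)$ is constant in $a$, and therefore that
\begin{equation}\label{eq:shifts}
R(a,a+h_j)=R(a+h_j,a)\qquad\text{for all }a\text{ and }j.
\end{equation}

If $\Gamma_j\to\gamma$, then $h_j\to0$. If instead $\gamma$ and $N$ are analytic and the $\Gamma_j$ are distinct, then the $h_j$ are distinct points of $(0,L)$. The function $h\mapsto R(a,a+h)-R(a+h,a)$, defined by \eqref{eq:R}, is then analytic on $\RR$, and it vanishes identically by \eqref{eq:shifts}. In both cases Proposition \ref{prop:dichotomy} applies.

If $\nu$ and $U$ are constant, then $\nu=\mu'/3=0$ because $\mu$ is periodic, and \eqref{eq:QTheta} gives $\Theta_\gamma\equiv\Theta_P\equiv0$. So in either alternative $\gamma$ and $P$ are closed conics, that is, ellipses. Since $\gamma'$ takes all directions, $p$ runs through the whole figuratrix. Thus $N$ is the support function of an ellipse, which is the sum of a Euclidean norm $E$ and a linear form.

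The linear form does not contribute to $\Lambda$. So each $\Gamma_j$ is obtained from the ellipse $\gamma$ by the Euclidean string construction. By the classical theorem of Graves (see \cite{Tab}), the curves obtained in this way are the ellipses confocal to $\gamma$.\qed

\section{Mirrors with caustics which are not quadrics}\label{sec:berger}

In this section we prove Theorem \ref{thm:C}. As in case 2) of Theorem \ref{thm:A}, the mirrors and a piece of the figuratrix will be orbits of two dual actions of a commutative group, here a group of diagonal matrices.

\subsection{The norm and the mirrors}

Fix $\alpha_1,\ldots,\alpha_d>0$ with sum $1$, and write $\one=(1,\ldots,1)$. Products and quotients of vectors are taken coordinate by coordinate. For $v\in\RR_{>0}^d$ put
$$G(v)=\prod_iv_i^{\alpha_i},\qquad N_0(v)=2\sum_i\alpha_iv_i-G(v).$$
For equal weights, $G$ is known in Finsler geometry as the Berwald--Mo\'or metric. At $\one$ we have $N_0=1$, $dN_0=(\alpha_i)_i$ and $\Hess N_0(w,w)=\sum\alpha_iw_i^2-(\sum\alpha_iw_i)^2$. Hence
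$$\tfrac12\Hess_{\one}(N_0^2)(w,w)=\sum_i\alpha_iw_i^2.$$
Lemma \ref{lem:extension} gives a symmetric norm $N$, as $\mathcal C^2$-close as we wish to a Euclidean one, which equals $N_0$ on an open cone $\mathcal V\subset\RR_{>0}^d$ containing $\one$. We normalize directions by $G(v)=1$. For $v\in\mathcal V$ we then have
\begin{equation}\label{eq:momentum}
dN(v)=\big(2\alpha_i-\alpha_i/v_i\big)_i.
\end{equation}

The mirrors lie in a different orthant, $O=\{x_1<0,\ x_2>0,\ldots,x_d>0\}$. Put
$$F(x)=\sum_i\alpha_i\log|x_i|,\qquad S_c=\{x\in O\mid F(x)=c\}.$$
The function $F$ has no critical point and its Hessian is negative definite. So the $S_c$ are analytic hypersurfaces with definite second fundamental forms, and the convex side of $S_c$ is $\{F>c\}$.

\begin{lemma}\label{lem:noquadric}
If $d\geq3$, no open piece of $S_c$ lies in a quadric.
\end{lemma}

\begin{proof}
Fix $x\in S_c$. The points of $S_c$ are the $(x_ie^{u_i})_i$ with $u$ in the hyperplane $H=\{\sum\alpha_iu_i=0\}$. The monomial of multi-degree $\beta$ restricts to a non-zero multiple of $e^{\beta\cdot u}$. Two distinct multi-degrees $\beta,\beta'$ give the same exponential on $H$ only if $\beta-\beta'$ is proportional to $(\alpha_i)_i$. All its coordinates are then non-zero integers of the same sign, so one of the two monomials has degree at least $d\geq3$. Thus the monomials of degree at most $2$ restrict to distinct exponentials, and these are linearly independent on any open subset of $H$.
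\end{proof}

\subsection{The billiard map}

Let $\ell$ be an oriented line meeting $O$, with direction $v\in\RR_{>0}^d$, $G(v)=1$. To a point $x\in\ell$ we associate $m=x/v$. When $x$ moves to $x+tv$, the vector $m$ moves to $m+t\one$. So the class $[m]\in\RR^d/\RR\one$ depends only on $\ell$, and $([m],v)$ are coordinates on this set of lines. Moreover $x\in O$ if and only if $m\in O$, and in that case
$$F(x)=F(m).$$

The function $t\mapsto F(m+t\one)$ is considered on the bounded interval where $m+t\one\in O$. Its second derivative is negative, and it tends to $-\infty$ at both ends. Denote its maximum by $I([m])$; this is a smooth function of $[m]$. The line $\ell$ is tangent to exactly one leaf, namely $S_{I([m])}$. For $c<I([m])$ it crosses $S_c$ transversally at two points. They correspond to representatives $m_c^-$ (entrance) and $m_c^+$ (exit) of $[m]$, which depend only on $[m]$ and $c$.

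\begin{proposition}\label{prop:map}
Let $c<I([m])$ and $v_1=v\,m_c^+/m_c^-$. If $v$ and $v_1$ belong to $\mathcal V$, then
$$\sigma_{S_c}([m],v)=([m],v_1).$$
\end{proposition}

\begin{proof}
The exit point is $x=v\,m_c^+=v_1\,m_c^-$. Since $F(m_c^+)=F(m_c^-)$, we have $G(v_1)=1$. Write $m_c^+-m_c^-=\tau\one$ with $\tau>0$. By \eqref{eq:momentum},
$$dN(v_1)-dN(v)=\Big(\frac{\alpha_i}{x_i}\,\big(m_c^+-m_c^-\big)_i\Big)_i=\tau\,dF(x).$$
This covector is non-zero and vanishes on $T_xS_c$. So $v_1$ is the reflected direction. The class of the reflected line is that of $x/v_1=m_c^-$, which is $[m]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Take a line of direction $\one$ meeting $O$. Since $F(\lambda x)=F(x)+\log\lambda$ for $\lambda>0$, a suitable homothetic image $\ell_0$ of it is tangent to $S_0$. Statement 1) is Lemma \ref{lem:noquadric}.

Let $\ell=([m],v)$ tend to $\ell_0$, and let $c<I([m])$ tend to $0$. Both intersection points of $\ell$ with $S_c$ tend to the point of tangency of $\ell_0$, so $m_c^+/m_c^-\to\one$. Hence Proposition \ref{prop:map} applies to all $\ell$ close to $\ell_0$ and all $c<I([m])$ close to $0$. In smaller neighborhoods, it applies to any prescribed number of successive reflections.

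The class $[m]$ is preserved, which gives $d-1$ independent first integrals common to all the mirrors. In particular $I([m])$ is preserved: the reflected line is tangent to the same leaf as $\ell$. This is statement 2).

Finally, reflection in $S_c$ multiplies $v$ by a vector which depends only on $[m]$ and $c$. Two such multiplications commute, which proves 3).\qed

\begin{remark}
For small $c<0$, suitable pieces of $S=S_c$ and $U=V=S_0$ satisfy all the assumptions of Berger's theorem for the norm $N$, and none of them lies in a quadric. For $d=3$ and equal weights, the mirror and its caustic are pieces of cubic surfaces $x_1x_2x_3=\text{const}$.
\end{remark}

\end{document}
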